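\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The sharp Berry--Esseen inequality for randomly signed sums:\\
a proof of the Keller--Klein conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S=\sum a_i\eps_i$ be a sum with independent random signs, where $\sum a_i^2=1$, and let $a=\max|a_i|$. We prove that the Kolmogorov distance from $S$ to a standard Gaussian $Z$ is at most $\Pr[0<Z<a]$, as conjectured by Keller and Klein. Equality holds exactly when the nonzero coefficients are odd in number and equal in absolute value. In particular, the best constant in a bound of the form $Ca$ is $1/\sqrt{2\pi}$.
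\end{abstract}

\section{Introduction}

Let $\eps_1,\dots,\eps_n$ be independent uniform signs. Let $a_1,\dots,a_n>0$ satisfy $\sum a_i^2=1$; positivity is no loss of generality. Put
\[
S=\sum_{i=1}^n a_i\eps_i,\qquad a=\max_i a_i,\qquad
\Delta=\sup_{x\in\mathbb R}\bigl|\Pr[S\le x]-\Phi(x)\bigr|,
\]
where $\Phi$ is the standard normal distribution function. A refined estimate of $\Delta$ is one of the two main tools in Keller and Klein's proof of Tomaszewski's conjecture~\cite{KK}. Among the open problems of that paper, they conjectured the sharp estimate $\Delta\le\Phi(a)-\frac12$. We prove it and determine the cases of equality.

\begin{theorem}\label{main}
For every $n$ and all coefficients as above,
\[
\Delta\le \Phi(a)-\frac12<\frac{a}{\sqrt{2\pi}}.
\]
The first inequality is an equality if and only if $n$ is odd and $a_1=\dots=a_n$.
\end{theorem}

The equality cases show that the constant $1/\sqrt{2\pi}=0.3989\ldots$ is optimal.

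\paragraph{Previous results.}
The general Berry--Esseen theorem, with Shevtsova's constant~\cite{Sh}, gives $\Delta\le0.5583\sum a_i^3\le0.5583\,a$. No improvement of that general constant can give Theorem~\ref{main}, because Esseen~\cite{Es} showed that it is at least $0.4097\ldots$. (He and Cheng~\cite{HC} recently showed that Esseen's value is valid for sufficiently many identically distributed summands.)

For symmetric summands, the constant $1/\sqrt{2\pi}$ was known asymptotically, that is, up to a higher-order error term; see Chistyakov~\cite{Ch}. Hipp and Mattner~\cite{HM} settled the case of equal coefficients. For unequal coefficients, Keller and Klein~\cite{KK} used Prawitz's smoothing inequality to obtain bounds that are evaluated numerically for given $a$ and $x$. These bounds were also used by Dvo\v r\'ak and Klein~\cite{DK}. Theorem~\ref{main} covers all coefficients and all thresholds, with no error term.

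\paragraph{Method.}
Parts of our argument resemble the conditioning scheme that Boppana and Holzman~\cite{BH} used for Tomaszewski's problem. They expose part of the sum and keep the remaining signs in reserve. They control the reserve by a moment bound and a count of the variance already spent. Finally, they take a weighted average of the conditional estimates instead of the worst one.

We hold signs in reserve twice. Unlike their stopping time, our choice of reserve does not depend on the exposed signs.

First, we reserve the single sign $\eps_i$ and average the conditional estimates with weights $a_i^2$. These weights produce the zero-bias distribution of Goldstein and Reinert~\cite{GR}. Using Stein's equation~\cite{St}, we show that it is Gaussian up to an explicit \emph{relative} error of order $a^2$ on every centered interval.

Second, for the short intervals where this is not accurate enough, we stop the ordered sum when the coefficients fall to the scale of the interval. We then balance the variance of the head against a moment bound for the tail.

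\paragraph{Notation and reduction.}
Write
\[
\gamma=\sqrt{2/\pi},\qquad G(x)=2\Phi(x)-1=\gamma\int_0^x e^{-w^2/2}\,dw .
\]
We prove the following two statements.

\begin{proposition}\label{lower}
If $x>a$, then $\Pr[|S|<x]>G(x)-G(a)$.
\end{proposition}

\begin{proposition}\label{upper}
If $x\ge0$, then $\Pr[|S|\le x]<G(x)+G(a)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} from the propositions]
Since $S$ is symmetric and takes finitely many values,
\[
2\Delta=\max_{x\ge0}\ \max\bigl\{\Pr[|S|\le x]-G(x),\ G(x)-\Pr[|S|<x]\bigr\}.
\]
The first expression is always less than $G(a)$, by Proposition~\ref{upper}. The second is less than $G(a)$ for $x>a$ by Proposition~\ref{lower}, and trivially for $x<a$. At $x=a$ it equals $G(a)-\Pr[|S|<a]$. Hence $2\Delta\le G(a)$, with equality if and only if $\Pr[|S|<a]=0$.

This last condition holds for an odd number of equal coefficients. Conversely, suppose it holds, and order the coefficients decreasingly. The alternating sum $a_1-a_2+a_3-\cdots$ lies in $[0,a]$, so it equals $a$. Thus $n$ is odd and $a_2=a_3$, $a_4=a_5$, and so on. If $a_n<a$, cancelling all these pairs except the last gives the signed sum $a-2a_n\in(-a,a)$, a contradiction.
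\end{proof}

We also use the Mills ratio
\[
M(w)=e^{w^2/2}\int_w^\infty e^{-t^2/2}\,dt=\int_0^\infty e^{-wt-t^2/2}\,dt .
\]
It satisfies $M'=wM-1$, $M''=(1+w^2)M-w$ and $M(0)=M''(0)=1/\gamma$. By the second integral, $M''$ is positive, convex and decreasing to $0$.

The only numerical inputs are the following standard values, rounded to five places:
\[
\begin{array}{c|cccccc}
x&0.33&0.55&0.7&1&1.43&1.5\\\hline
G(x)&0.25860&0.41768&0.51607&0.68269&0.84728&0.86639
\end{array}
\]
together with $\gamma\approx0.79788$, $M(1)\approx0.65568$ and $M(1.5)\approx0.51582$.

\section{Reserving one sign}\label{sec:reserve}

In this section and the next, $a$ may be any number with $\max_i a_i\le a\le1$.

Choose an index $I$, independently of the signs, with $\Pr[I=i]=a_i^2$. Put
\[
b=a_I,\qquad W=S-b\eps_I,\qquad u=W-b,\qquad v=W+b .
\]
Let $V$ be uniform on $(0,1)$ and independent of everything else, and set $S^*=W+b\eps_IV$. Given $(I,W)$, the sum $S$ is uniform on the two points $\{u,v\}$, while $S^*$ is uniform on the interval $[u,v]$. Also
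\begin{equation}\label{close}
|S-S^*|<a .
\end{equation}
For any function $f$, averaging over $\eps_i$ in each term of $\sum_i a_i\E[\eps_if(S)]$ gives
\begin{equation}\label{zb}
\E[Sf(S)]=\E\,\frac{f(v)-f(u)}{2b}.
\end{equation}
If $f$ is absolutely continuous, the right side equals $\E f'(S^*)$.

Taking $f=\one_{(w,\infty)}$ in \eqref{zb} shows that the symmetric variable $S^*$ has density
\[
p(w)=\E\,\frac{\one\{u\le w<v\}}{2b}=\E\bigl[S\,\one\{S>w\}\bigr].
\]
So $p$ is nonincreasing on $[0,\infty)$, and $p\le p(0)=\frac12\E|S|\le\frac12$ everywhere. Define
\[
Q(y)=\Pr[|S^*|\le y]=2\int_0^y p(w)\,dw .
\]
Then
\begin{equation}\label{Qbasic}
2y\,p(y)\le Q(y)\le y\qquad(y\ge0).
\end{equation}

\begin{lemma}\label{sandwich}
We have
\begin{align}
\Pr[|S|<y+a]&\ge Q(y) &&(y\ge0),\label{s1}\\
\Pr[|S|<(1+t)a]&\ge \frac{Q(a)}{2-t} &&(0<t\le1),\label{s2}\\
\Pr[|S|\le x]&\le \frac{Q(x)+Q(x+2a)}2 &&(x\ge0).\label{s3}
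\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{s1} follows from \eqref{close}. We prove the other two conditionally on $(I,W)$ and then average. Recall that $v-u\le2a$.

For \eqref{s2}, put $x=(1+t)a$, and let $\theta$ be the proportion of $[u,v]$ that lies in $[-a,a]$. We may assume $\theta>0$. Since $v-u<2x$, at least one endpoint lies in $(-x,x)$. If both do, the conditional probability is $1\ge\theta/(2-t)$. If only one does, then $[u,v]$ contains $[a,x]$ or $[-x,-a]$. In that case $\theta\le1-t/2$, and the conditional probability is $\frac12\ge\theta/(2-t)$.

For \eqref{s3}, if both endpoints lie in $[-x,x]$, then so does all of $[u,v]$. If exactly one does, then $[u,v]\subseteq[-x-2a,x+2a]$. If neither does, there is nothing to prove.
\end{proof}

\section{A relative error bound for $S^*$}

Define the random kernel
\[
K(w)=\frac{(w-u)_+(v-w)_+}{4b},\qquad\text{and put}\qquad \kappa(w)=\E K(w).
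\]
Let $k$ be continuous and piecewise smooth. Write $dk'$ for its second derivative as a measure, including an atom at each jump of $k'$. Two integrations by parts give the error formula for the trapezoid rule:
\[
\frac{k(u)+k(v)}2-\frac1{2b}\int_u^v k(w)\,dw=\int K\,dk' .
\]
Taking expectations,
\begin{equation}\label{peano}
\E k(S)-\E k(S^*)=\int\kappa\,dk' .
\end{equation}
The function $\kappa$ is even. Since $K\le b/4$ and $K$ vanishes outside $(u,v)$,
\begin{equation}\label{kappa}
0\le\kappa(w)\le\frac{a^2}2\,p(|w|)\qquad\text{for every }w .
\end{equation}

For $y>0$ define
\[
d(y)=\frac{G(y)}y\,M''(y),\qquad h(y)=\frac16+\frac{d(y)}2+\frac{G(y)}3 .
\]

\begin{lemma}\label{relative}
For every $y>0$,
\begin{equation}\label{rel}
-\frac{a^2}2\bigl(1+d(y)\bigr)Q(y)\ \le\ Q(y)-G(y)\ \le\ a^2h(y)\,Q(y).
\end{equation}
\end{lemma}

\begin{proof}
Fix $y$, and abbreviate $G=G(y)$, $Q=Q(y)$ and $d=d(y)$. Let
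\[
N(w)=e^{w^2/2}\int_0^w e^{-t^2/2}\,dt=\sum_{j\ge0}\frac{w^{2j+1}}{(2j+1)!!},
\]
so that $N'=1+wN$. Let $f$ be the odd function equal to $(1-G)N(w)$ on $[0,y]$ and to $G\,M(w)$ on $[y,\infty)$. The two formulas agree at $y$. Away from $\pm y$, $f$ solves Stein's equation
\[
f'(w)-wf(w)=\one\{|w|\le y\}-G .
\]
Put $k(w)=wf(w)$, an even function. By \eqref{zb} and \eqref{peano},
\begin{equation}\label{err}
Q-G=\E f'(S^*)-\E k(S^*)=\E k(S)-\E k(S^*)=\int\kappa\,dk' .
\end{equation}

On the positive half-line, $dk'$ has three parts.
\begin{itemize}
\item On $[0,y)$ we have $k''=(1-G)N'''$. This is increasing and equals $2(1-G)$ at $0$. Also $k'(0)=0$.
\item At $y$, the derivative $f'$ jumps by $-1$, so $k'=f+wf'$ jumps by $-y$.
\item On $(y,\infty)$ we have $k'=G\,M''$, which decreases from $yd$ to $0$.
\end{itemize}
In particular $k'(y-)=y(1+d)$. On $[y,\infty)$, the measure $dk'$ is nonpositive and has total mass $-y(1+d)$.

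\smallskip
\emph{Lower bound.} Discard the positive part of $dk'$ in \eqref{err}. By \eqref{kappa}, the monotonicity of $p$, and \eqref{Qbasic},
\[
Q-G\ge-a^2p(y)\,y(1+d)\ge-\frac{a^2}2(1+d)\,Q .
\]

\emph{Upper bound.} Write $k=(1-G)k_0+k_1$, where $k_0(w)=|w|\min(|w|,y)$.

The measure $dk_0'$ has density $2$ on $(-y,y)$, has atoms of mass $-y$ at $\pm y$, and vanishes elsewhere. Suppose that $[u,v]\cap[-y,y]=[r,s]$ has length $\ell>0$. Then $K(r)=K(-y)$, $K(s)=K(y)$ and $\ell\le2y$. Simpson's rule is exact for the quadratic $K$ on $[r,s]$, so
\[
\int K\,dk_0'
=\frac{4\ell}3K\Bigl(\frac{r+s}2\Bigr)+\Bigl(\frac\ell3-y\Bigr)\bigl(K(r)+K(s)\bigr)
\le\frac{\ell b}3\le\frac{2a^2}3\cdot\frac{\ell}{2b}.
\]
If the intersection has length $\ell=0$, the integral is $0$. Since $\E[\ell/(2b)]=Q$, we obtain
\begin{equation}\label{k0}
\int\kappa\,dk_0'\le\frac{2a^2}3\,Q .
\end{equation}

The measure $dk_1'$ is nonpositive on $[y,\infty)$; its atom at $y$ has mass $-Gy$. On $[0,y)$ its density $k_1''=k''-2(1-G)$ is nonnegative and increasing, with average value
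\[
1+d-2(1-G)=d+2G-1 .
\]
Since $p$ is nonincreasing there, \eqref{kappa} and Chebyshev's integral inequality give
\begin{equation}\label{k1}
\int\kappa\,dk_1'\le a^2\int_0^y p(w)k_1''(w)\,dw\le\frac{a^2}2(d+2G-1)\,Q .
\end{equation}
Insert \eqref{k0} and \eqref{k1} in \eqref{err}, and note that $\frac23(1-G)+\frac12(d+2G-1)=h(y)$.
\end{proof}

The next lemma is the moment bound that we apply to the tail of the stopped sum. Estimates of order $a^2$ for $\E|S|-\gamma$ by Stein's method also appear in Yu~\cite{Yu}.

\begin{lemma}\label{moment}
We have $\E|S|\le\gamma/(1-a^2/2)$.
\end{lemma}

\begin{proof}
The function $f(w)=\operatorname{sign}(w)\bigl(\gamma M(|w|)-1\bigr)$ is continuous and satisfies $f'(w)-wf(w)=|w|-\gamma$. Its derivative $k(w)=\gamma M'(|w|)$ is continuous and is concave on each half-line. At $0$, the derivative $k'$ jumps by $2\gamma M''(0)=2$. By \eqref{zb}, \eqref{peano} and \eqref{kappa},
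\[
\E|S|-\gamma=\E k(S)-\E k(S^*)\le2\kappa(0)\le a^2p(0)=\frac{a^2}2\,\E|S| .\qedhere
\]
\end{proof}

\begin{lemma}\label{constants}
The function $d$ is decreasing, and $d(y)\le1-\frac34y$ for $0<y\le1$. Moreover, $h(y)\le\frac23$ for all $y>0$, and $h(y)\le\frac9{16}$ for $y\ge1$.
\end{lemma}

\begin{proof}
Both $G(y)/y$ and $M''(y)$ are positive and decreasing, so $d$ is decreasing and $d\le\gamma M''$. The convex function $\gamma M''$ equals $1$ at $0$, and equals $\gamma(2M(1)-1)<\frac14$ at $1$. This proves the bound on $d$. Since $G(y)\le y$, it follows that $h(y)\le\frac23-\frac38y+\frac13y\le\frac23$ for $y\le1$.

The tabulated values give $d(1)<0.213$ and $d(1.5)<0.103$. Hence
\[
h\le\tfrac16+\tfrac{0.213}2+\tfrac{0.8665}3<\tfrac9{16}\ \text{ on }[1,1.5],
\qquad
h\le\tfrac16+\tfrac{0.103}2+\tfrac13<\tfrac9{16}\ \text{ on }[1.5,\infty).\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{lower}}

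From now on $a=\max_i a_i$. Put $D=1+a^2-\frac38a^3$. By Lemmas~\ref{relative} and~\ref{constants},
\begin{equation}\label{QD}
Q(y)\ge G(y)/D\qquad(y\ge a).
\end{equation}
We claim that
\begin{equation}\label{calc}
(2-t)\bigl(G(a+ta)-G(a)\bigr)<G(a)/D\qquad(0<t\le1).
\end{equation}
Let $U$ be uniform on $[0,1]$ and put $\xi=a^2(tU+t^2U^2/2)$. The left side of \eqref{calc} equals
\[
\gamma a\,t(2-t)\,e^{-a^2/2}\,\E e^{-\xi}.
\]
Write $s=1-t$. Then
\[
t(2-t)\le e^{-s^2},\qquad \E\xi=a^2\Bigl(\frac t2+\frac{t^2}6\Bigr)\ge a^2\Bigl(\frac23-\frac{5s}6\Bigr).
\]
Hoeffding's lemma states that $\log\E e^{-\xi}\le-\E\xi+L^2/8$ when $\xi$ takes values in an interval of length $L$. Here we may take $L=3a^2/2$. Also $-s^2+\frac56a^2s\le\frac{25}{144}a^4$, and $\frac{25}{144}+\frac9{32}<\frac12$. So the left side of \eqref{calc} is strictly less than
\[
\gamma a\exp\Bigl(-\frac76a^2+\frac12a^4\Bigr)\le G(a)\,e^{-z},\qquad\text{where } z=a^2-\frac{a^4}2 .
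\]
The last step uses $G(a)\ge\gamma a\,e^{-a^2/6}$, which follows from Jensen's inequality. Since $a\le1$, we have $z\ge a^2/2$, and therefore
\[
e^z\ge1+z+\frac{z^2}2\ge1+a^2-\frac38a^4\ge D .
\]
This proves \eqref{calc}.

For $a<x\le2a$, the proposition follows from \eqref{s2}, \eqref{QD} and \eqref{calc}.

For $x>2a$, put $y=x-a>a$. The ratio $G'(a+w)/G'(w)$ decreases in $w$, so $(G(a+y)-G(a))/G(y)$ decreases in $y$. By \eqref{calc} with $t=1$, this ratio is less than $1/D$. By \eqref{QD} and \eqref{s1},
\[
G(x)-G(a)<G(y)/D\le Q(y)\le\Pr[|S|<x].
\]
This completes the proof. \qed

\section{Stopping at the scale of the interval}

For short intervals we need a second estimate. It uses Erd\H os's Littlewood--Offord theorem~\cite{Er}: if $m$ coefficients all exceed $x\ge0$, then their randomly signed sum lies in any given closed interval of length $2x$ with probability at most
\[
B_m=2^{-m}\binom m{\lfloor m/2\rfloor}.
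\]
We also use the Wallis-type bound
\begin{equation}\label{wallis}
B_m^2\bigl(m+\tfrac12\bigr)\le\gamma^2\qquad(m\ge0).
\end{equation}
To check it, note that along even $m$ the left side tends to $2/\pi$. It is increasing along even $m$, because $B_{m+2}/B_m=(m+1)/(m+2)$ and $(m+1)^2(m+\frac52)-(m+2)^2(m+\frac12)=\frac12$. For odd $m$, use $B_m=B_{m+1}$.

\begin{lemma}\label{short}
Let $x\ge0$ and $\beta=\Pr[|S|\le x]/\gamma$. Then
\[
\beta^2\Bigl(1+\frac{a^2}2-x^2\Bigr)\le a^2+4x^2 .
\]
\end{lemma}

\begin{proof}
We may assume $\beta>0$. Order the coefficients decreasingly, and stop after the last one that exceeds $x$. Thus $S=X+Y$, where the head $X$ has $m\ge0$ coefficients, all greater than $x$, and the tail $Y$ has coefficients at most $x$. Let $\eta=\E Y^2$. Counting variance gives
\begin{equation}\label{budget}
1\le ma^2+\eta .
\end{equation}

Condition on $Y$. Erd\H os's theorem gives $\gamma\beta\le B_m$, so by \eqref{wallis},
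\begin{equation}\label{head}
m\le\beta^{-2}-\tfrac12 .
\end{equation}

Next we show that
\begin{equation}\label{tail}
\eta\le x^2+4x^2\beta^{-2}.
\end{equation}
We may assume $\eta>x^2$, which forces $x>0$. The normalized tail $T=Y/\sqrt\eta$ has coefficients at most $\alpha=x/\sqrt\eta<1$. Let $T^*$ be constructed from $T$ as in Section~\ref{sec:reserve}. Its density is at most $\frac12\E|T|$. For every real $c$, \eqref{close} and Lemma~\ref{moment} give
\[
\Pr[|T-c|\le\alpha]\le\Pr[|T^*-c|\le2\alpha]\le2\alpha\,\E|T|\le\frac{2\alpha\gamma}{1-\alpha^2/2}.
\]
Conditioning on $X$, we conclude that $\beta\le2\alpha/(1-\alpha^2/2)$. Hence
\[
\frac4{\beta^2}\ge\Bigl(\frac1\alpha-\frac\alpha2\Bigr)^2\ge\frac{\eta}{x^2}-1,
\]
which is \eqref{tail}. Substituting \eqref{head} and \eqref{tail} in \eqref{budget} proves the lemma.
\end{proof}

\section{Proof of Proposition~\ref{upper}}

Since $0.6\cdot0.55=0.33$, the following three cases cover all $x\ge0$ and $0<a\le1$.

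\paragraph{Case 1: either $a\ge0.55$ and $x\ge0.33$, or $a\ge0.7$ and $x\le0.33$.}
If $x\ge1$, then $G(x)+G(a)\ge G(1)+G(0.55)>1$, and we are done. So let $x\le1$.

By \eqref{s3} and \eqref{Qbasic}, $\Pr[|S|\le x]\le(x+1)/2$. It therefore suffices to show that
\[
\bigl(G(x)-x/2\bigr)+G(a)>\tfrac12 .
\]
The function $G(x)-x/2$ is concave. Checking endpoints, it is nonnegative on $[0,1]$ and exceeds $0.09$ on $[0.33,1]$. The claim follows from $G(0.7)>0.5$ and $G(0.55)>0.41$.

\paragraph{Case 2: $a\le0.55$ and $x\ge0.6a$.}
Put $A=a^2\le0.3025$. Let $c=\frac23$ if $a\le\frac5{13}$, and $c=\frac9{16}$ otherwise. In the latter case $x+2a\ge2.6a>1$. By \eqref{s3} and Lemmas~\ref{relative} and~\ref{constants},
\[
2\Pr[|S|\le x]\le\frac{G(x)}{1-2A/3}+\frac{G(x+2a)}{1-cA}.
\]
So it suffices to prove
\begin{equation}\label{goal}
\frac{G(x+2a)}{1-cA}-\lambda G(x)<2G(a),\qquad\text{where }\lambda=\frac{1-4A/3}{1-2A/3}.
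\end{equation}
The left side is nonincreasing for $x\ge0.6a$. Indeed $c\le\frac23$, and since $A\le\frac7{16}$,
\[
\frac{G'(x+2a)}{G'(x)}=e^{-2a(x+a)}\le\frac1{1+3.2A}\le1-\frac{4A}3 .
\]
We may therefore take $x=0.6a$.

Define
\[
g(z)=\frac{G(z)}{\gamma z}=\int_0^1e^{-z^2t^2/2}\,dt\ \ge\ 1-\frac{z^2}6 .
\]
Then \eqref{goal} becomes
\[
2.6\,g(2.6a)<(1-cA)\bigl[\,2g(a)+0.6\,\lambda\,g(0.6a)\bigr].
\]
As $A\le0.3025$, we have $\lambda\ge1-0.836A$. So the bracket is at least
\[
2-\frac A3+0.6\,(1-0.896A)\ge2.6\,(1-0.335A).
\]
It remains to show that
\begin{equation}\label{last}
\log g\bigl(2.6\sqrt A\,\bigr)-\log(1-cA)-\log(1-0.335A)<0 .
\end{equation}
For fixed $c$, each of the three terms is convex in $A$; for the first, this is H\"older's inequality applied to the integral defining $g$. Their sum vanishes at $A=0$. Hence it suffices to check \eqref{last} at the largest value of $a$ allowed for each $c$:
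\[
\begin{array}{llll}
c=\frac23,& a=\frac5{13}:& g(1)<0.8557,& (1-cA)(1-0.335A)>0.8566;\\[4pt]
c=\frac9{16},& a=0.55:& g(1.43)<0.7427,& (1-cA)(1-0.335A)>0.7457.
\end{array}
\]
This settles Case 2.

\paragraph{Case 3: $a\le0.7$, $x\le0.6a$ and $x\le0.33$.}
Put $\rho=a^2-ax+x^2$, so that $0<\rho\le a^2\le\frac12$. Since $G(z)>\gamma(z-z^3/6)$ for $z>0$,
\[
\Bigl(\frac{G(x)+G(a)}\gamma\Bigr)^2>(x+a)^2\Bigl(1-\frac\rho6\Bigr)^2\ge(x+a)^2\Bigl(1-\frac\rho3\Bigr).
\]
By Lemma~\ref{short}, it suffices to prove
\begin{equation}\label{poly}
(x+a)^2\,\Pi\ge a^2+4x^2,\qquad\text{where }\Pi=\Bigl(1+\frac{a^2}2-x^2\Bigr)\Bigl(1-\frac\rho3\Bigr).
\end{equation}
Because $a^2/2-x^2\ge0$ and $1-\rho/3\ge\frac56$,
\[
\Pi\ge1-\frac\rho3+\frac56\Bigl(\frac{a^2}2-x^2\Bigr)=1+\frac{a^2}{12}+\frac{ax}3-\frac{7x^2}6 .
\]

If $x\le0.4a$, this gives $\Pi\ge1$. Also $(x+a)^2\ge a^2+4x^2$, so \eqref{poly} holds.

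If $0.4a\le x\le0.6a$, then $a\ge5x/3$ and $x\le0.33$ give
\[
\Pi\ge1-\frac{41}{108}x^2>0.958>\frac{61}{64}.
\]
The function $(1+\tau)^2/(1+4\tau^2)$ decreases for $\tau\ge\frac14$ and equals $\frac{64}{61}$ at $\tau=0.6$. Taking $\tau=x/a$ proves \eqref{poly}.

\medskip
This completes the proof of Proposition~\ref{upper}, and hence of Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BH} R.~B. Boppana and R. Holzman, Tomaszewski's problem on randomly signed sums: breaking the 3/8 barrier, \emph{Electron. J. Combin.} 24(3) (2017), P3.40.

\bibitem{Ch} G.~P. Chistyakov, A new asymptotic expansion and asymptotically best constants in Lyapunov's theorem, I--III, \emph{Theory Probab. Appl.} 46--47 (2002--2003).

\bibitem{DK} V. Dvo\v r\'ak and O. Klein, Probability mass of Rademacher sums beyond one standard deviation, arXiv:2104.10005.

\bibitem{Er} P. Erd\H os, On a lemma of Littlewood and Offord, \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

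\bibitem{Es} C.-G. Esseen, A moment inequality with an application to the central limit theorem, \emph{Skand. Aktuarietidskr.} 39 (1956), 160--170.

\bibitem{GR} L. Goldstein and G. Reinert, Stein's method and the zero bias transformation with application to simple random sampling, \emph{Ann. Appl. Probab.} 7 (1997), 935--952.

\bibitem{HC} H. He and G. Cheng, The Berry--Esseen constant conjecture is eventually true, arXiv:2609.06358.

\bibitem{HM} C. Hipp and L. Mattner, On the normal approximation to symmetric binomial distributions, \emph{Theory Probab. Appl.} 52 (2008), 516--523.

\bibitem{KK} N. Keller and O. Klein, Proof of Tomaszewski's conjecture on randomly signed sums, \emph{Adv. Math.} 407 (2022), 108558.

\bibitem{Sh} I.~G. Shevtsova, On the absolute constants in the Berry--Esseen inequality and its structural and nonuniform improvements, \emph{Inform. Primen.} 7(1) (2013), 124--125.

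\bibitem{St} C. Stein, A bound for the error in the normal approximation to the distribution of a sum of dependent random variables, \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol.~2 (1972), 583--602.

\bibitem{Yu} L. Yu, A sharp small-coefficient variant of Khintchine's inequality and the sharp $\pi/2$ theorem, arXiv:2608.29703.

\end{thebibliography}
\end{document}
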